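\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\oo}{^\circ}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\title{Weyl groups of connected groups\\ of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Weyl group of any connected group of finite Morley rank is a reflection group, up to factors of odd order that come from unipotent torsion. When there is no unipotent torsion, it is the Weyl group of a root system. We also extend the cyclicity and lifting theorem of Burdges and Deloro from minimal connected simple groups to all connected groups with solvable $p$-local subgroups.
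\end{abstract}

\section{Introduction}

The Cherlin--Zilber conjecture predicts that every infinite simple group of finite Morley rank is algebraic. It is a theorem for groups with a nontrivial $2$-unipotent subgroup \cite{ABC}, and is open in general \cite{Te}. One invariant available in every connected group $G$ of finite Morley rank is the \emph{Weyl group} $W=N(T)/C(T)$, where $T$ is a maximal decent torus. The conjecture implies that $W$ is the Weyl group of a root system.

Most results on $W$ restrict the proper subgroups of $G$. For minimal connected simple groups, Burdges and Deloro \cite{BD} proved that $W$ is cyclic, that it lifts to a subgroup of $G$, and that $T$ has no $p$-torsion for odd $p$ dividing $|W|$. Alt\i nel, Burdges and Fr\'econ \cite{ABF} pursued the study of these groups, and Deloro and Jaligot \cite{DJ1,DJ2} carried much of their local analysis over to wider classes. In Pr\"ufer rank at least three, the generic identification theorems \cite{BB1,Bu,BB2} produce a crystallographic reflection group, but they build it from algebraic subgroups supplied by an inductive hypothesis. For arbitrary connected groups, the closest result we know is due to Burdges and Cherlin \cite[Theorem 5]{BC}: if $|W|>1$ is odd and $r$ is its \emph{smallest} prime divisor, then $G$ has a nontrivial $r$-unipotent subgroup.

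Our main result needs neither minimality nor an inductive hypothesis.

\begin{thmA}
Let $G$ be a connected group of finite Morley rank. Let $\pi$ be the set of primes $p$ such that some non-algebraic composition factor of $G$ has a nontrivial $p$-unipotent subgroup. Then $W$ has normal subgroups $W_0\le W_1$ such that:
\begin{enumerate}[(i)]
\item $W_0$ and $W/W_1$ are $\pi$-groups of odd order;
\item $W_1/W_0$ is the direct product of the Weyl group of a root system and some copies of the Shephard--Todd group $G_{24}\cong\Z/2\Z\times\PSL_2(7)$, and no such copy occurs unless $7\in\pi$.
\end{enumerate}
\end{thmA}

\noindent The proof shows that if $G$ has no nontrivial $p$-unipotent subgroup for any $p$, then $W$ is the Weyl group of a root system, and acts faithfully as a reflection group on a maximal $2$-torus. It also extends the theorem of Burdges and Cherlin to \emph{every} prime divisor of $|W|$. Theorem A is an analogue of the theorem of Dwyer and Wilkerson that connected $p$-compact groups have reflection groups as Weyl groups \cite{DW}, though the proof is unrelated.

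At the primes of $\pi$ we can say more under a local hypothesis. By a \emph{$p$-local subgroup} we mean a subgroup $N\oo(A)$, where $A$ is a nontrivial definable elementary abelian $p$-subgroup, finite or infinite.

\begin{thmB}
Let $G$ be a connected group of finite Morley rank whose $p$-local subgroups are solvable for all primes $p$, and let $S$ be any decent torus of $G$. Then $W_S=N(S)/C(S)$ is cyclic, $N(S)$ splits over $C(S)$, and $S$ has no $p$-torsion for odd $p$ dividing $|W_S|$. If $|W_S|$ is even, it equals $2$.
\end{thmB}

\noindent This contains the main theorem of \cite{BD}. The class of groups is strictly larger; it includes $\mathfrak{sl}_2(\mathbb C)\rtimes\PSL_2(\mathbb C)$, for instance. Unlike \cite{BD}, we do not use the analysis of minimal simple groups of odd type. When $|W|$ is odd, as it is in degenerate type, solvability can be replaced by a much weaker condition.

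\begin{thmC}
Let $G$ be a connected group of finite Morley rank with $|W|$ odd. Suppose that, for each prime $p$ dividing $|W|$, no nontrivial $p$-element normalizes two distinct maximal $p$-unipotent subgroups. Then:
\begin{enumerate}[(i)]
\item $C(T)$ has no element of order $p$, for any prime $p$ dividing $|W|$;
\item the Sylow subgroups of $W$ are cyclic, and $N(T)$ splits over $C(T)$;
\item $W$ is cyclic if none of its nontrivial elements centralizes a nontrivial decent subtorus of $T$;
\item for each prime $p$ dividing $|W|$, $G$ interprets an infinite field of characteristic $p$, which is a bad field if $G$ has degenerate type.
\end{enumerate}
\end{thmC}

\noindent Here a bad field is one with an infinite proper definable multiplicative subgroup.

One would like to prove that $W$ is always the Weyl group of a root system. We fall short of this at the primes of $\pi$. In particular, we do not exclude $G_{24}$ when $7\in\pi$, nor minimal connected simple groups with a nontrivial Weyl group of odd order. Also, Theorem B covers the $N_\circ^\circ$-groups of \cite{DJ2} only when their elements of prime order have solvable connected centralizers.

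Background is collected in \S\ref{s:lit}. In \S\ref{s:toral} we study Weyl elements that lie in a torus, and in \S\ref{s:refl} we prove Theorem A. The opposite case, of Weyl elements that centralize a unipotent subgroup, is prepared in \S\ref{s:unip}. Theorems C and B are proved in \S\ref{s:lift}.

\section{Literature}\label{s:lit}

All ambient groups have finite Morley rank, and our general reference is \cite{BN}. We write $d(X)$ for the definable hull of $X$, and $X^\#$ for $X\setminus\{1\}$.

\subsection{Torsion}

A \emph{$p$-torus} is a divisible abelian $p$-subgroup, and a \emph{decent torus} is the definable hull of a divisible abelian torsion subgroup. A \emph{$p$-unipotent} subgroup is a definable connected nilpotent $p$-subgroup of bounded exponent. A group is \emph{$p^\perp$} if it has no element of order $p$, and has \emph{$p^\perp$ type} if it has no nontrivial $p$-unipotent subgroup. A \emph{Sylow $p$-subgroup} is a maximal solvable $p$-subgroup. A connected group has \emph{degenerate type} if its Sylow $2$-subgroups are finite, in which case it is $2^\perp$ \cite{BBC}.

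\begin{fact}[\cite{BN}]\label{f:basic}\leavevmode
\begin{enumerate}[(i)]
\item If $K$ is a definable normal subgroup and $xK$ is a $p$-element of the quotient, then $d(x)\cap xK$ contains a $p$-element.
\item A connected solvable group $H$ has a largest $p$-unipotent subgroup $U_p(H)$, which commutes with $U_q(H)$ for $q\ne p$.
\item The connected component of a Sylow $p$-subgroup is the central product of a $p$-torus and a $p$-unipotent subgroup.
\end{enumerate}
\end{fact}

We use (i) without further mention.

\begin{fact}[{\cite[Theorem 3]{BC}}]\label{f:toral}
If $G$ is connected and $a\in G$ is a $p$-element such that $C\oo(a)$ has $p^\perp$ type, then $a$ lies in a $p$-torus.
\end{fact}

\noindent So a connected group of $p^\perp$ type with no nontrivial $p$-torus is $p^\perp$.

\begin{fact}[{\cite[Theorem 4]{BC}}]\label{f:sylow}
In a group of $p^\perp$ type, connected or not, the Sylow $p$-subgroups are conjugate.
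\end{fact}

\begin{fact}[\cite{ABC}]\label{f:even}
A simple group with a nontrivial $2$-unipotent subgroup is algebraic over an algebraically closed field of characteristic $2$.
\end{fact}

\subsection{Weyl groups}

\begin{fact}\label{f:tori}
Let $G$ be connected and let $T$ be a maximal decent torus.
\begin{enumerate}[(i)]
\item \cite{Ch} The maximal decent tori are conjugate, and $\bigcup_g C\oo(T)^g$ is generic in $G$.
\item \cite[Theorem 1]{AB} The centralizer of any decent torus, hence of any $p$-torus, is connected.
\item \cite{Fr} The image of $T$ in any definable quotient of $G$ is a maximal decent torus.
\end{enumerate}
\end{fact}

\noindent Part (iii) also follows from \cite[Theorem 1]{BC}: the hull of a generic element contains a maximal decent torus, and maps onto the hull of a generic element of the quotient.

From now on $G$ is connected, $T$ is a maximal decent torus, and $W=W(G)$ is the finite group $N(T)/C(T)$. The $p$-torsion $T_p$ of $T$ is a maximal $p$-torus. If $H$ is a definable connected subgroup containing $T$, we regard $W(H)$ as a subgroup of $W$. By a Frattini argument, $W$ maps onto $N(T_p)/C(T_p)$.

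\begin{lemma}\label{l:product}
Let $K$ be a definable normal subgroup of $G$. Then $W(G)\cong W(K\oo)\times W(G/K)$. The two projections are given by the actions on a maximal decent torus $S\le T$ of $K\oo$ and on $\bar T=TK/K$.
\end{lemma}

\begin{proof}
Choose $S$, then $T\ge S$. As $S$ is the largest decent torus in $T\cap K$, it is normalized by $N(T)$. A Frattini argument gives $G=K\oo N(S)$, so $G=K\oo C(S)$ by connectedness. Hence every automorphism that $N(T)$ induces on $S$ comes from $W(K\oo)$, and we obtain a homomorphism $W(G)\to W(K\oo)\times W(G/K)$.

Let $w$, of order $m$, lie in its kernel. Then $[T,w]$ is a decent torus inside $T\cap K$, so it lies in $S$. Thus $[t,w]^m=[t,w^m]=1$ for all $t\in T$. As $[T,w]$ is divisible, $w=1$.

For surjectivity, put $J=C(S)\cap TK$. This group contains $T$ and centralizes both $S$ and $\bar T$. Any element of $W(G/K)$ has a representative in $C(S)$, and any element of $W(K\oo)$ has a representative in $K\oo$. In either case the representative normalizes $J$, so it can be multiplied by an element of $J$ so as to normalize $T$. Thus both factors lie in the image.
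\end{proof}

In particular, connected solvable groups have trivial Weyl groups. More generally, $G$ has a subnormal series of definable connected subgroups whose factors are abelian or simple modulo a finite centre. Fix one, and call the resulting infinite simple groups $L_1,\dots,L_k$ the \emph{composition factors} of $G$. Then
\begin{equation}\label{e:product}
W\cong W(L_1)\times\dots\times W(L_k).
\end{equation}
A maximal decent torus of $L_i$ is a section of $T$, on which $W$ acts through $W(L_i)$. If $L_i$ is algebraic, then $W(L_i)$ is its usual Weyl group, because torsion is Zariski dense in an algebraic torus.

We also note that $W(G/Z(G))\cong W$, and that $G/Z(G)$ has $p^\perp$ type if $G$ does. Indeed, the connected preimage of a $p$-unipotent subgroup is nilpotent, hence the central product of a divisible group and a connected group of bounded exponent. Moreover, $G/Z(G)$ either is centreless or has smaller rank than $G$.

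\subsection{Actions}

\begin{fact}\label{f:action}
Let $U$ be a nontrivial $p$-unipotent subgroup.
\begin{enumerate}[(i)]
\item \cite[\S6.4]{BN}, \cite[\S2.4]{BD} If $x$ normalizes $U$, and either $x$ is a $p$-element or $C_U(x)\ne1$, then $C_U(x)$ is infinite.
\item \cite[Theorem 9.1]{BN}, \cite[Corollary 9]{Wa} If a definable divisible abelian group $D$ acts definably and nontrivially on $U$, then an infinite definable quotient of $D$ embeds definably in the multiplicative group of a definable field of characteristic $p$. Such a quotient is never torsion-free.
\end{enumerate}
\end{fact}

The next three lemmas are standard in nature. The Tate module of a $p$-torus $P$ is $\mathrm{Hom}(\Z(p^\infty),P)$, a free $\Z_p$-module whose rank is the Pr\"ufer rank of $P$.

\begin{lemma}\label{l:tate}
Let $x$ be an automorphism of a nontrivial $p$-torus $P$, with $x^p=1$ and $C_P(x)$ finite. Then $t\mapsto[x,t]$ maps $P$ onto $P$. For some $m\ge1$, we have $C_P(x)\cong(\Z/p\Z)^m$ and $P$ has Pr\"ufer rank $m(p-1)$.
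\end{lemma}

\begin{proof}
The endomorphism $1-x$ has finite kernel, so it is onto, and $1+x+\dots+x^{p-1}=0$. Hence the Tate module is free, of rank $m$ say, over the discrete valuation ring $\Z_p[\zeta_p]$, with $x$ acting as $\zeta_p$. This ring has degree $p-1$, uniformizer $1-\zeta_p$, and residue field $\mathbb F_p$.
\end{proof}

When a finite group $Y$ acts on a divisible abelian group $D$, write $\sigma_Y$ for the endomorphism $\sum_{y\in Y}y$. Its image is divisible and centralized by $Y$. If $D$ is a decent torus and the action is definable, the image is a decent torus.

\begin{lemma}\label{l:norm}
Let $X$ be a noncyclic group of order $pq$, with $p,q$ primes, possibly equal. If $X$ acts on a divisible abelian group $D$, then $D$ is generated by the groups $\sigma_Y(D)$, for $Y\le X$ of prime order.
\end{lemma}

\begin{proof}
The subgroups of prime order partition $X$. If there are $k+1$ of them, then $k\ge1$ and $\sum_Y\sigma_Y=\sigma_X+k$. Also $\sigma_X(D)\le\sigma_Y(D)$ for each $Y$.
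\end{proof}

\begin{lemma}\label{l:split}
Let $C$ be a definable normal subgroup of a group $N$, with $N/C$ finite and supersolvable. If $C$ is $p^\perp$ for each prime $p$ dividing $|N/C|$, then $N$ splits over $C$.
\end{lemma}

\begin{proof}
Induct on $|N/C|$. A normal subgroup of $N/C$ of prime order $p$ lifts to a group $\gen x$ of order $p$, which is a Sylow $p$-subgroup of $C\gen x$. By Fact \ref{f:sylow}, $N=CN_1$ with $N_1=N_N(\gen x)$. By induction, $N_1/\gen x$ splits over the image of $N_1\cap C$. The preimage of a complement is a complement to $C$ in $N$.
\end{proof}

\subsection{Reflection groups}

A \emph{reflection} of a finite-dimensional $\Q_2$-vector space $V$ is an automorphism of finite order whose fixed space is a hyperplane. It has order $2$, as $\pm1$ are the only roots of unity in $\Q_2$.

\begin{fact}[{\cite{CE}; see \cite[\S11]{AGMV}}]\label{f:CE}
Let $R\le\GL(V)$ be a finite group generated by reflections. Then $V=C_V(R)\oplus V_1\oplus\dots\oplus V_k$ and $R=R_1\times\dots\times R_k$, where $R_i$ acts absolutely irreducibly on $V_i$ and trivially on the other summands. Each $R_i$ is either the Weyl group of an irreducible root system, in its usual rational representation extended to $\Q_2$, or the group $G_{24}=\{\pm1\}\times\PSL_2(7)$ in dimension $3$.
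\end{fact}

\section{Toral elements}\label{s:toral}

The aim of this section is the following strengthening of \cite[Theorem 5]{BC}.

\begin{theorem}\label{t:toral}
Suppose that $G$ has $p^\perp$ type and that $p$ divides $|W|$. Then $W$ has an element of order $p$ which is conjugate to all its nontrivial powers. In particular $|W|$ is even.
\end{theorem}

The strategy is that of \cite{BC}: in a minimal configuration, a Weyl element lies in a second torus, and this forces fusion. We obtain the fusion from a copy of $\SL_2(p)$, as one would in $\mathrm{PGL}_p(\mathbb C)$.

\begin{lemma}\label{l:core}
Let $p$ be a prime dividing $|W|$, and assume that:
\begin{enumerate}[(a)]
\item $C\oo(a)$ has $p^\perp$ type for every $p$-element $a\in N(T)\setminus C(T)$;
\item $p$ does not divide $|W(C\oo(z))|$, for any $z\in T_p^\#$.
\end{enumerate}
Then $T_p$ has Pr\"ufer rank $p-1$. Each $w\in W$ of order $p$ acts nontrivially on $T_p$ and is conjugate in $W$ to all its nontrivial powers.
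\end{lemma}

\begin{proof}
Put $P=T_p$ and lift $w$ to a $p$-element $a\in N(T)$. By (a) and Fact \ref{f:toral}, $a$ lies in a $p$-torus, so $P\ne1$. By (b),
\begin{equation}\label{e:notin}
a\notin C\oo(z)\quad\text{for all } z\in P^\#.
\end{equation}

We first show:
\begin{quote}
$(*)$ If a $p$-element $x$ normalizes a maximal $p$-torus and centralizes an infinite subgroup of it, then $x$ centralizes all of it.
\end{quote}
By conjugacy we may take the torus to be $P$. Then $x$ centralizes a nontrivial subtorus $P_0$. As $C(P_0)$ is connected, $x\in C\oo(z)$ for $z\in P_0^\#$. The group of automorphisms that $C\oo(z)$ induces on $P$ is a quotient of $W(C\oo(z))$, so (b) gives $(*)$.

Similarly, (\ref{e:notin}) shows that $Z=C_P(a)$ is finite. By Lemma \ref{l:tate}, $Z\cong(\Z/p\Z)^m$ and $P$ has Pr\"ufer rank $m(p-1)$, for some $m\ge1$.

The group $C(a)$ has $p^\perp$ type. It contains a maximal $p$-torus of $G$ containing $a$, and this torus is the connected component of a Sylow $p$-subgroup of $C(a)$. Apply Fact \ref{f:sylow} to a Sylow $p$-subgroup of $C(a)$ containing $Z$. We find a maximal $p$-torus $P'$ of $G$ which contains $a$ and is normalized by $Z$.

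Let $z\in Z^\#$. If $z$ centralized $P'$, then $a\in P'\le C\oo(z)$, against (\ref{e:notin}). So $C_{P'}(z)$ is finite by $(*)$. Lemma \ref{l:norm} now shows that $Z$ is cyclic. Thus $m=1$, and both $P$ and $P'$ have Pr\"ufer rank $p-1$. By Lemma \ref{l:tate} applied to $z$ and $P'$, the group $C_{P'}(z)$ has order $p$. It contains $a$, so $E=\gen{a,z}$ is elementary abelian of order $p^2$.

Lemma \ref{l:tate} also provides $t\in P$ and $t'\in P'$ such that
\[
a^t=az,\quad z^t=z,\qquad z^{t'}=za,\quad a^{t'}=a.
\]
These two transvections generate $\SL_2(p)$ in $\mathrm{Aut}(E)$. So for each $\lambda\in\mathbb F_p^\times$ there is $g\in G$ which normalizes $\gen z$ and satisfies $a^g=a^\lambda$.

Both $g$ and $a$ normalize $H=C\oo(z)$, which contains $T$. By a Frattini argument, $g=hn$ with $h\in H$ and $n\in N(T)$. As $a^h\in aH$, we get $a^n\in a^\lambda H$, that is, $w^n\in w^\lambda W(H)$. Now $W(H)$ is a $p'$-group normalized by $w$. By Sylow's theorem in $W(H)\gen w$, some $W(H)$-conjugate of $w^n$ lies in $\gen w$. This conjugate still lies in $w^\lambda W(H)$, so it equals $w^\lambda$.
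\end{proof}

\begin{proof}[Proof of Theorem \ref{t:toral}]
Take a counterexample of minimal rank. Passing to $G/Z(G)$, we may assume $Z(G)=1$. For $z\in T_p^\#$, the subgroup $C\oo(z)$ is proper, so $p\nmid|W(C\oo(z))|$ by minimality. Lemma \ref{l:core} then gives a contradiction. For the last sentence, note that in a group of odd order no nontrivial element is conjugate to its inverse.
\end{proof}

\section{Reflections}\label{s:refl}

Let $V$ be the Tate module of $T_2$ tensored with $\Q_2$. An element of $W$ fixes a nonzero vector of $V$ exactly when it centralizes a nontrivial subtorus of $T_2$. Let $W_0$ be the kernel of the action of $W$ on $V$. Let $W_1$ be generated by $W_0$ and the elements acting as reflections. Both subgroups are normal in $W$.

\begin{theorem}\label{t:refl}
Suppose that $G$ has $2^\perp$ type. Let $p$ be any prime, possibly $2$, for which $G$ has $p^\perp$ type. Then $p$ divides neither $|W_0|$ nor $|W:W_1|$. If $G$ has $7^\perp$ type, then no factor of the reflection group $W_1/W_0$ is $G_{24}$.
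\end{theorem}

\subsection{Cosets of reflection groups}

The induction rests on the following arithmetic property of $\Q_2$.

\begin{lemma}\label{l:coset}
Let $R\ne1$ be a finite reflection group on a $\Q_2$-vector space $V$, and let $\gamma\in\GL(V)$ have finite order and normalize $R$. Then some element of $\gamma R$ fixes a nonzero vector. If $R=G_{24}$ and $\dim V=3$, then $\gamma\in R$.
\end{lemma}

\begin{proof}
In the notation of Fact \ref{f:CE}, $\gamma$ permutes the $V_i$. Let $m$ be the length of the orbit of $V_1$. Suppose that $\gamma^mr$ fixes a nonzero $v\in V_1$, for some $r\in R_1$. Then $(\gamma r)^mv=\gamma^mrv=v$, so $\gamma r$ fixes the nonzero vector $\sum_{i<m}(\gamma r)^iv$. We may therefore assume $V=V_1$.

Suppose that $R=G_{24}$. The outer automorphism of $\PSL_2(7)$ exchanges its two irreducible characters of degree $3$, so $\gamma$ induces an inner automorphism of $\PSL_2(7)$. By Schur's lemma some element of $\gamma R$ is a scalar. It has finite order, so it is $\pm1$, and $\gamma\in R$.

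Now let $R$ be the Weyl group of an irreducible root system spanning the rational space $V_\Q$. The linear equations $\delta r=(\gamma r\gamma^{-1})\delta$, for $r\in R$, have rational coefficients and a one-dimensional space of solutions. Hence $\gamma=\lambda\delta$ with $\lambda\in\Q_2^\times$ and $\delta\in\GL(V_\Q)$.

The positive definite $R$-invariant quadratic form on $V_\Q$ is unique up to a scalar, so $\delta$ multiplies it by a positive rational number $c$. Also $\delta$ sends each root to a rational multiple of a root. Comparing lengths gives $c=es^2$ with $e\in\{1,2,3\}$ and $s\in\Q$. As $\gamma$ has finite order, $\lambda^2c=\pm1$. None of $-1,\pm2,\pm3$ is a square in $\Q_2$, so $e=1$ and $\lambda=\pm1/s$.

Thus $\gamma$ is rational, and permutes the Weyl chambers. Some element of $\gamma R$ stabilizes an open chamber. It has finite order, so it fixes a point of that chamber, and hence a nonzero rational vector.
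\end{proof}

\subsection{Generation}

\begin{proof}[Proof of Theorem \ref{t:refl}]
We have $W_0=W(C(T_2))$. By Fact \ref{f:toral} in the connected group $C(T_2)$, all its $2$-elements lie in $T_2$. So $|W_0|$ is odd, and Theorem \ref{t:toral} applied to $C(T_2)$ shows that $p\nmid|W_0|$.

We next prove that $p\nmid|W:W_1|$, first for $p=2$ and then for odd $p$. Take a counterexample of minimal rank. Passing to $G/Z(G)$ preserves $W$, and by Maschke's theorem only removes from $V$ a summand on which $W$ acts trivially. So it preserves $W_0$ and $W_1$, and we may assume $Z(G)=1$. A proper definable connected subgroup $H\ge T$ has the same space $V$, and $W_1(H)\le W_1$. By minimality,
\begin{equation}\label{e:ind}
\text{every $p$-element of $W(H)$ lies in $W_1$.}
\end{equation}

Suppose that $W_1>W_0$, and take a coset of order $p$ in $W/W_1$. By Lemma \ref{l:coset}, it contains an element $w$ which centralizes a nontrivial subtorus $P$ of $T_2$. The $p$-part of $w$ lies in the same coset, and belongs to $W(C(P))$. As $C(P)$ is proper and connected, this contradicts (\ref{e:ind}). Hence $W_1=W_0$.

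If $p=2$, then (\ref{e:ind}) shows that $|W(C\oo(z))|$ is odd for all $z\in T_2^\#$. By Lemma \ref{l:core}, $\dim V=1$ and $W$ acts nontrivially on $V$. So $W$ contains a reflection, against $W_1=W_0$. If $p$ is odd, the case $p=2$ shows that $|W|$ is odd, and Theorem \ref{t:toral} gives $p\nmid|W|$, again a contradiction.

Finally, suppose that $G$ has $7^\perp$ type and that $W_1/W_0$ has a factor $R_1=G_{24}$, acting on $V_1$. Let $P$ be the largest subtorus of $T_2$ centralized by $R_1$, and put $H=C(P)$. Then $W(H)$ is the pointwise stabilizer of $C_V(R_1)$ in $W$. It fixes every other summand $V_i$, so it stabilizes $V_1$ and normalizes $R_1$. By Lemma \ref{l:coset}, $W(H)/W_0=R_1$.

By Theorem \ref{t:toral}, $W(H)$ has an element of order $7$ conjugate to its inverse. Since $7\nmid|W_0|$, so does $G_{24}$. But $\{\pm1\}\times\PSL_2(7)$ has no such element.
\end{proof}

\begin{proof}[Proof of Theorem A]
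By (\ref{e:product}), it suffices to treat each composition factor. For an algebraic factor, take $W_0=1$ and let $W_1$ be its whole Weyl group. A non-algebraic factor has $2^\perp$ type by Fact \ref{f:even}, and has $p^\perp$ type for all $p\notin\pi$. So Theorem \ref{t:refl} and Fact \ref{f:CE} apply to it.
\end{proof}

\subsection{Consequences}

The first corollary is immediate from Theorem \ref{t:refl} and Fact \ref{f:CE}.

\begin{corollary}
If $G$ has $p^\perp$ type for every prime $p$, then $W$ acts faithfully on $V$ as the Weyl group of a root system.
\end{corollary}

For Sylow subgroups, the exceptional factor $G_{24}$ makes no difference.

\begin{corollary}
Suppose that $G$ has $2^\perp$ type and Pr\"ufer $2$-rank $n\ge0$. There is a root system $\Psi$ of rank at most $n$ with the following property. If $G$ has $p^\perp$ type and $S$ is a Sylow $p$-subgroup of $G$, then $S/S\oo$ is isomorphic to a Sylow $p$-subgroup of the Weyl group of $\Psi$. In particular, $S$ is a $p$-torus when $p>n+1$.
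\end{corollary}

\begin{proof}
Put $P=T_p$. By Fact \ref{f:toral}, every $p$-element of $C(P)$ lies in $P$. Hence the kernel of $W\to N(P)/C(P)$ is a $p'$-group, and $C(P)/d(P)$ is $p^\perp$. By Lemma \ref{l:split}, a Sylow $p$-subgroup of $N(P)/C(P)$ lifts to $N(P)/d(P)$. It lifts further to $N(P)/P$, because $d(P)/P$ is abelian and uniquely $p$-divisible. The preimage of this lift is a Sylow $p$-subgroup of $G$.

By Fact \ref{f:sylow}, $S/S\oo$ is therefore isomorphic to a Sylow $p$-subgroup of $W$, and so of $W_1/W_0$. For $p\ne7$, the group $G_{24}$ has the same Sylow $p$-subgroups as $\Z/2\Z\times\mathrm{Sym}(4)$, the Weyl group of type $B_3$. So we obtain $\Psi$ by replacing each factor $G_{24}$ with type $B_3$. A Weyl group of rank at most $n$ has no prime divisor larger than $n+1$.
\end{proof}

\section{Unipotent elements}\label{s:unip}

Say that $G$ satisfies $(I_p)$ if no nontrivial $p$-element normalizes two distinct maximal $p$-unipotent subgroups. The following consequences of $(I_p)$ will be used freely.

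Distinct maximal $p$-unipotent subgroups intersect trivially. So a nontrivial $p$-unipotent subgroup $U_0$ lies in a unique maximal one $U$, and $N(U_0)\le N(U)$. If a nontrivial $p$-element $x$ normalizes $U$, then $C(x)\le N(U)$. Every $p$-unipotent subgroup of $N(U)$ lies in $U$, and $N\oo(U)/U$ has $p^\perp$ type. Finally, $(I_p)$ passes to definable connected subgroups.

We shall prove the following extension of \cite[Lemma 4.3]{AB}, which deals with minimal connected simple groups.

\begin{proposition}\label{p:norm}
Suppose that $G$ satisfies $(I_p)$, and let $U\ne1$ be a maximal $p$-unipotent subgroup. Then every $p$-element of $N(U)$ lies in $N\oo(U)$.
\end{proposition}

Put $N=N(U)$ and $M=N\oo$. Fix a finite union $\mathcal U$ of conjugacy classes of maximal $p$-unipotent subgroups, with $U\in\mathcal U$. Let $X$ be the definable set of elements of $N$ which normalize no other member of $\mathcal U$. By $(I_p)$, $X$ contains every $y\in N$ such that $d(y)$ has an element of order $p$.

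Note that $X\cap X^g=\emptyset$ for $g\notin N$. So if $Y\subseteq X$ is definable, $N$-invariant and of rank $\rk N$, then the union $Y^G$ of its conjugates is generic in $G$.

\begin{lemma}\label{l:generous}
If every decent torus of $M$ centralizes $U$, then $(X\cap M)^G$ is generic in $G$.
\end{lemma}

\begin{proof}
By Fact \ref{f:tori}(iii), $\bar M=M/C_M(U)$ has no nontrivial decent torus. For $q\ne p$, a $q$-unipotent subgroup $Q$ of $\bar M$ centralizes $U$, by Fact \ref{f:basic}(ii) in $U\rtimes Q$, so $Q=1$. Hence $\bar M$ is $q^\perp$ for all $q\ne p$.

Let $y\in M\setminus X$. Then $d(y)$ is $p^\perp$, so its image in $\bar M$ is torsion-free. This image is divisible, and hence trivial by Fact \ref{f:action}(ii). So $y$ centralizes $U$.

Take $u\in U^\#$, of order $p^k$. Then $d(yu)$ contains $d(y^{p^k})=d(y)$, hence contains $u$, and $yu\in X$. Thus each coset of $U$ in $M$ has at most one element outside $X$. It follows that $X\cap M$ is generic in $M$.
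\end{proof}

\begin{corollary}\label{c:conj}
If $G$ satisfies $(I_p)$ and $T$ is central, then the maximal $p$-unipotent subgroups of $G$ are conjugate.
\end{corollary}

\begin{proof}
Otherwise let $\mathcal U$ consist of two classes. Lemma \ref{l:generous} gives a generic subset of $G$ for each class, and these two sets are disjoint.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:norm}]
Induct on $\rk G$, and take $\mathcal U$ to be the class of $U$. Let $Y$ be the union of those cosets of $M$ which are nontrivial $p$-elements of $N/M$. Suppose that $Y\ne\emptyset$. Then $Y\subseteq X$, so $Y^G$ is generic. It is disjoint from $(X\cap M)^G$. By Lemma \ref{l:generous}, $T$ is not central in $G$.

By Fact \ref{f:tori}(i), after conjugating $T$ we may assume that some $y\in Y$ centralizes $T$. Take a $p$-element $x\in d(y)\cap yM$. Then $x\notin M$ and $T\le C\oo(x)\le M$.

Put $C=C(T)$, a proper connected subgroup containing $x$. Every $p$-torus of $C$ lies in $T$, and $x\notin T$. By Fact \ref{f:toral}, $C_C\oo(x)$ has a nontrivial $p$-unipotent subgroup. This subgroup lies in $N$, hence in $U$. So $U_0=(U\cap C)\oo$ is a nontrivial maximal $p$-unipotent subgroup of $C$, and $x$ normalizes it. By induction $x\in N_C\oo(U_0)\le M$, a contradiction.
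\end{proof}

Solvability of the $p$-local subgroups implies $(I_p)$, by the usual uniqueness argument (compare \cite{CJ,DJ1}).

\begin{lemma}\label{l:unique}
If the $p$-local subgroups of $G$ are solvable, then $N\oo(U)$ is solvable for each nontrivial $p$-unipotent subgroup $U$, and $G$ satisfies $(I_p)$.
\end{lemma}

\begin{proof}
The group $N\oo(U)$ normalizes $\{x\in Z(U):x^p=1\}$, so it is solvable.

Choose distinct maximal $p$-unipotent subgroups $U_1,U_2$ with $I=(U_1\cap U_2)\oo$ of maximal rank. Suppose that $I\ne1$, and let $U_3$ be a maximal $p$-unipotent subgroup containing $U_p(N\oo(I))$. Then $U_3\ge N_{U_i}\oo(I)>I$ for $i=1,2$, which forces $U_1=U_3=U_2$. So distinct maximal $p$-unipotent subgroups have finite intersection.

Now suppose that $x$, of order $p$, normalizes two nontrivial maximal $p$-unipotent subgroups $U_1,U_2$. By Fact \ref{f:action}(i), each meets $U_p(C\oo(x))$ in an infinite subgroup. So each equals any maximal $p$-unipotent subgroup containing $U_p(C\oo(x))$, and $U_1=U_2$.
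\end{proof}

\section{Isomorphic lifting}\label{s:lift}

\subsection{Odd order}

We assume the hypotheses of Theorem C, and let $p$ denote any prime dividing $|W|$.

\begin{claim}\label{c:1}
If $T$ normalizes a maximal $p$-unipotent subgroup $U\ne1$, then no $p$-element of $N(T)\setminus C(T)$ normalizes $U$.
\end{claim}

\begin{proof}
By Proposition \ref{p:norm}, such an element lies in $M=N\oo(U)$. Then $W(M)$ is a subgroup of $W$, of odd order divisible by $p$. But $W(M)\cong W(M/U)$, and $M/U$ has $p^\perp$ type. This contradicts Theorem \ref{t:toral}.
\end{proof}

\begin{claim}\label{c:2}
$C(T)$ is $p^\perp$.
\end{claim}

\begin{proof}
Suppose first that $T_p\ne1$. No $z\in T_p^\#$ normalizes a nontrivial maximal $p$-unipotent subgroup $U$. For otherwise $T\le C(z)\le N(U)$, and $U$ is the only such subgroup normalized by $T$. Then $N(T)\le N(U)$, against Claim \ref{c:1}.

In particular $C\oo(z)$ has $p^\perp$ type for $z\in T_p^\#$, so $p\nmid|W(C\oo(z))|$ by Theorem \ref{t:toral}. Next, any $p$-element $a\in N(T)\setminus C(T)$ centralizes some $z\in T_p^\#$. If $C\oo(a)$ had a nontrivial $p$-unipotent subgroup, then $a$ would normalize a maximal one, and so would $z\in C(a)$. So $C\oo(a)$ has $p^\perp$ type. Both hypotheses of Lemma \ref{l:core} hold, and its conclusion is impossible when $|W|$ is odd. Hence $T_p=1$.

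Now suppose that $C(T)$ has an element of order $p$. Then it has a maximal $p$-unipotent subgroup $U_0\ne1$. Corollary \ref{c:conj}, applied to $C(T)$, gives $N(T)=C(T)\,N_{N(T)}(U_0)$. So $U_0$ is normalized by a $p$-element of $N(T)\setminus C(T)$, as well as by $T$. The same is true of the maximal $p$-unipotent subgroup of $G$ containing $U_0$, against Claim \ref{c:1}.
\end{proof}

\begin{claim}\label{c:3}
Each nontrivial $p$-element $x$ of $G$ lies in a unique maximal $p$-unipotent subgroup $U_x$.
\end{claim}

\begin{proof}
As $G$ has no nontrivial $p$-torus, $x$ centralizes a nontrivial $p$-unipotent subgroup by Fact \ref{f:toral}. So $x$ normalizes a maximal one $U\ne1$, and $x\in N\oo(U)$ by Proposition \ref{p:norm}. The connected group $N\oo(U)/U$ has $p^\perp$ type and no nontrivial $p$-torus, so it is $p^\perp$. Hence $x\in U$.
\end{proof}

As in \cite{BD}, commutativity will come from the fact that unipotent subgroups for different primes commute in a connected solvable group.

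\begin{claim}\label{c:4}
Let $p\ne q$ be primes dividing $|W|$, and let $a,b\in G$ be a $p$-element and a $q$-element. If some nontrivial powers $a_0$ of $a$ and $b_0$ of $b$ commute, then $a$ and $b$ commute.
\end{claim}

\begin{proof}
The element $b_0$ centralizes $a_0\in U_a$, so it normalizes $U_a$. By Fact \ref{f:action}(i), $U_0=C_{U_a}\oo(b_0)$ is nontrivial. Now $U_0\le C(b_0)\le N(U_b)$, so $[U_0,U_b]=1$ by Fact \ref{f:basic}(ii). Then $U_b\le N(U_0)\le N(U_a)$, and the same fact gives $[U_a,U_b]=1$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Part (i) is Claim \ref{c:2}.

(ii) Suppose that $W$ has an elementary abelian subgroup of order $p^2$. By Lemma \ref{l:split} it lifts to a subgroup $E$ of $N(T)$. The elements $x\in E^\#$ commute, so by $(I_p)$ they all have the same $U_x$, say $U$. Each $C_T(x)$ normalizes $U$, and hence so does $T$, by Lemma \ref{l:norm}. This contradicts Claim \ref{c:1}.

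As $p$ is odd, the Sylow $p$-subgroups of $W$ are therefore cyclic. So $W$ is metacyclic, in particular supersolvable, and it lifts to a subgroup $\hat W$ of $N(T)$ by Lemma \ref{l:split}.

(iii) The hypothesis gives $\sigma_Y(T)=1$ for every nontrivial $Y\le\hat W$. By Lemma \ref{l:norm}, every subgroup of $\hat W$ of order $pq$ is cyclic. Take a Sylow basis of the solvable group $\hat W$. Let $A,B$ be two of its members, for primes $p>q$. Then $A$ is normal in the supersolvable group $AB$. So the subgroups of prime order in $A$ and $B$ generate a group of order $pq$, and they commute. By Claim \ref{c:4}, $[A,B]=1$. Thus $\hat W$ is cyclic.

(iv) By Claim \ref{c:3} there is a maximal $p$-unipotent subgroup $U\ne1$. We use the notation of \S\ref{s:unip}, with $\mathcal U$ the class of $U$. Suppose that every decent torus of $M$ centralizes $U$. By Lemma \ref{l:generous} and Fact \ref{f:tori}(i), some $y\in X$ centralizes a conjugate $T^g$. As $C(y)\le N$, we have $T^g\le M$. So $U\le C(T^g)$, against Claim \ref{c:2}.

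Hence some decent torus of $M$ acts nontrivially on $U$. Fact \ref{f:action}(ii) gives a field $K$ of characteristic $p$, and an infinite definable subgroup of $K^\times$ which is a quotient of this torus. In degenerate type this subgroup is $2^\perp$, so it does not contain $-1$ and is proper.
\end{proof}

\subsection{Solvable local subgroups}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{l:unique}, $G$ satisfies $(I_p)$ for all $p$. The centralizer of a nontrivial decent torus is connected and centralizes an element of prime order. So it is solvable and has trivial Weyl group. It follows that no $w\in W^\#$ centralizes a nontrivial decent subtorus of $T$.

We first treat $S=T$. If $|W|$ is odd, Theorem C applies. So suppose that $|W|$ is even. For $w\in W^\#$, the endomorphism $\sigma_{\gen w}$ vanishes on $T$. Hence $w$ centralizes no nontrivial divisible invariant section of $T$. Moreover, any involution of $W$ inverts $T$, so $W$ has exactly one involution.

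By (\ref{e:product}), some composition factor $L$ has $|W(L)|$ even. The kernel of $W\to W(L)$ centralizes a maximal decent torus of $L$, so $W\cong W(L)$. If $L$ is algebraic, then $W$ is generated by involutions, and $|W|=2$.

Otherwise $L$ has $2^\perp$ type. By Theorem \ref{t:refl}, some element of $W$ acts as a reflection on a maximal $2$-torus $P$ of $L$. As $W$ acts faithfully on $P$, this element is the involution of $W$, and so it inverts $P$. Thus $P$ has Pr\"ufer rank $1$, and $W$ embeds in $\Z_2^\times$. Again $|W|=2$.

Let $a\in N(T)\setminus C(T)$ be a $2$-element. We show that $a^2=1$. If not, the involution $z$ of $\gen a$ centralizes $T$. So $H=C\oo(z)$ is a solvable group containing $T$ and normalized by $a$.

If $U_2(H)\ne1$, let $U$ be the maximal $2$-unipotent subgroup containing it. Then $T$ and $a$ lie in the solvable group $N\oo(U)$, by Proposition \ref{p:norm}. If $U_2(H)=1$, then $C\oo(a)\le H$ has $2^\perp$ type. So $a$ lies in a $2$-torus, which centralizes $z$, and $a\in H$. In both cases a connected solvable group has a nontrivial Weyl group, which is impossible. This proves the theorem for $T$.

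Finally, let $S\ne1$ be any decent torus, and choose $T\ge S$. A Frattini argument gives $N(S)=C(S)\,N_{N(S)}(T)$. Since $C(S)$ has trivial Weyl group, $N_{C(S)}(T)=C(T)$. So $W_S$ is isomorphic to the stabilizer of $S$ in $W$. The corresponding subgroup of a lift of $W$ is a complement to $C(S)$ in $N(S)$. All the conclusions now pass from $T$ to $S$.
\end{proof}

\small
\begin{thebibliography}{AGMV}

\bibitem[AB]{AB} T.~Alt\i nel and J.~Burdges, On analogies between algebraic groups and groups of finite Morley rank, \emph{J. London Math. Soc.} 78 (2008); arXiv:0904.3032.

\bibitem[ABC]{ABC} T.~Alt\i nel, A.~Borovik and G.~Cherlin, \emph{Simple Groups of Finite Morley Rank}, Amer. Math. Soc., 2008.

\bibitem[ABF]{ABF} T.~Alt\i nel, J.~Burdges and O.~Fr\'econ, On Weyl groups in minimal simple groups of finite Morley rank, \emph{Israel J. Math.} 197 (2013); see also arXiv:1009.3160.

\bibitem[AGMV]{AGMV} K.~Andersen, J.~Grodal, J.~M\o ller and A.~Viruel, The classification of $p$-compact groups for $p$ odd, \emph{Ann. of Math.} 167 (2008).

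\bibitem[BB1]{BB1} A.~Berkman and A.~Borovik, A generic identification theorem for groups of finite Morley rank, revisited, arXiv:1111.6037.

\bibitem[BB2]{BB2} A.~Berkman and A.~Borovik, The \c{S}i\c{s} Kebap Theorem: a generic identification theorem for groups of finite Morley rank, arXiv:2608.01161.

\bibitem[BBC]{BBC} A.~Borovik, J.~Burdges and G.~Cherlin, Involutions in groups of finite Morley rank of degenerate type, \emph{Selecta Math.} 13 (2007).

\bibitem[BC]{BC} J.~Burdges and G.~Cherlin, Semisimple torsion in groups of finite Morley rank, \emph{J. Math. Logic} 9 (2009), 183--200.

\bibitem[BD]{BD} J.~Burdges and A.~Deloro, Weyl groups of small groups of finite Morley rank, \emph{Israel J. Math.} 179 (2010); arXiv:0904.3038.

\bibitem[BN]{BN} A.~Borovik and A.~Nesin, \emph{Groups of Finite Morley Rank}, Oxford University Press, 1994.

\bibitem[Bu]{Bu} J.~Burdges, Signalizers and balance in groups of finite Morley rank, arXiv:0711.4210.

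\bibitem[CE]{CE} A.~Clark and J.~Ewing, The realization of polynomial algebras as cohomology rings, \emph{Pacific J. Math.} 50 (1974).

\bibitem[Ch]{Ch} G.~Cherlin, Good tori in groups of finite Morley rank, \emph{J. Group Theory} 8 (2005).

\bibitem[CJ]{CJ} G.~Cherlin and E.~Jaligot, Tame minimal simple groups of finite Morley rank, \emph{J. Algebra} 276 (2004).

\bibitem[DJ1]{DJ1} A.~Deloro and E.~Jaligot, Groups of finite Morley rank with solvable local subgroups, \emph{Comm. Algebra} 40 (2012).

\bibitem[DJ2]{DJ2} A.~Deloro and E.~Jaligot, Involutive automorphisms of $N_\circ^\circ$-groups of finite Morley rank, \emph{Pacific J. Math.} 285 (2016); arXiv:1504.04593.

\bibitem[DW]{DW} W.~Dwyer and C.~Wilkerson, Homotopy fixed-point methods for Lie groups and finite loop spaces, \emph{Ann. of Math.} 139 (1994).

\bibitem[Fr]{Fr} O.~Fr\'econ, Pseudo-tori and subtame groups of finite Morley rank, \emph{J. Group Theory} 12 (2009).

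\bibitem[Te]{Te} K.~Tent, From the Cherlin--Zilber Conjecture via sharply $2$-transitive groups to the Burnside problem, arXiv:2606.18207.

\bibitem[Wa]{Wa} F.~Wagner, Fields of finite Morley rank, \emph{J. Symbolic Logic} 66 (2001), 703--706.

\end{thebibliography}

\end{document}
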